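\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cN}{\mathcal N}
\newcommand{\sm}{\mathsf m}
\newcommand{\bb}{\mathbf b}
\newcommand{\bp}{\mathbf p}
\newcommand{\VB}{\mathsf{VB}}
\newcommand{\bomega}{\boldsymbol\omega}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\gr}{gr}
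\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}

\title{A diagram basis for higher mixed Schur-Weyl duality in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a basis of dotted walled Brauer diagrams for the endomorphism algebra of a scalar parabolic Verma module for $\gl_N$ tensored with mixed tensor space. The diagrams are selected by lengths of decreasing subsequences. The result holds for every parabolic subalgebra, all complex parameters and any number of tensor factors. We then determine how far this description extends to other highest weight modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V=\C^N$. By Schur-Weyl duality the map
\begin{equation}\label{eq:SW}
\C[\mathbb S_d]\longrightarrow \End_{\gl_N}(V^{\otimes d})
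\end{equation}
is onto. For $d\le N$ all permutations together form a basis of the target. For $d>N$ they become dependent, but those without a decreasing subsequence of length $N+1$ still form a basis \cite{BR,RSS}.

Sartori \cite{Sar} found a higher mixed version of \eqref{eq:SW}. Let $M$ be a highest weight module, and let $V^{\otimes A}$ be a tensor product of $r$ copies of $V$ and $t$ copies of $V^*$, in an order prescribed by a sequence $A$. Then the degenerate affine walled Brauer algebra acts:
\begin{equation}\label{eq:Sar}
\VB_A(\bomega)\longrightarrow \End_{\gl_N}(M\otimes V^{\otimes A}).
\end{equation}
This algebra is spanned by \emph{regular monomials}, which are walled Brauer diagrams with dots on their strands. His main result \cite[Theorem 6.9]{Sar} concerns parabolic Verma modules induced from a character of the parabolic subalgebra with Levi $\gl_m\oplus\gl_n$. If $m,n\ge r+t$, then the regular monomials with at most one dot on each strand form a basis of the target of \eqref{eq:Sar}, which is therefore a cyclotomic quotient of level two.

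The aim of this paper is to prove the basis theorem without any condition on the rank, and in every level. Put $d=r+t$. A regular monomial $D$ has $d$ oriented strands. Number their sources by $1,\dots,d$, and likewise their targets. Suppose that the strand with source $i$ has target $w(i)$ and carries $a_i$ dots. Write down the row
\begin{equation}\label{eq:row}
w(1)+a_1d,\quad w(2)+a_2d,\quad\dots,\quad w(d)+a_dd,
\end{equation}
then the same row with $d$ subtracted from every entry, then with $2d$ subtracted, and so on, discarding all entries that are not positive. In the resulting word, let $\ds_k(D)$ be the greatest length of a decreasing subsequence whose entries exceed $kd$.

Our main result is the following.

\begin{theorem*}[See Theorem \ref{thm:main}]
Let $\fp\subseteq\gl_N$ be a parabolic subalgebra with blocks of sizes $q_1,\dots,q_\ell$, and let $M$ be induced from any character of $\fp$. For $k\ge0$ let $n_k$ be $N$ minus the sum of the $k$ largest $q_i$, with $n_k=0$ for $k\ge\ell$. Then for all $r$, $t$ and $A$, the regular monomials $D$ with
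\[
\ds_k(D)\le n_k\qquad\text{for all }k\ge0
\]
form a basis of $\End_{\gl_N}(M\otimes V^{\otimes A})$.
\end{theorem*}

The basis depends neither on the character nor on the order of the blocks. For $\ell=1$ and $t=0$ it is the basis of \eqref{eq:SW} recalled above. In Sartori's setting it consists of the monomials with at most one dot on each strand such that
\[
\ds_0(D)\le m+n\qquad\text{and}\qquad \ds_1(D)\le\min(m,n).
\]
These two conditions are vacuous exactly when $m,n\ge r+t$.

The numbers $n_k$ are the ranks of the powers of a generic element of the nilradical of $\fp$. This suggests a statement for all the modules allowed in \eqref{eq:Sar}, and our second result says precisely when it is true.

\begin{theorem*}[See Theorem \ref{thm:all}]
Let $M$ be any highest weight module and let $Z$ be the zero set of $\gr\Ann M$. Consider the regular monomials $D$ for which some $X\in Z$ satisfies $\ds_k(D)\le\rk X^k$ for all $k$. They always act linearly independently on $M\otimes V^{\otimes A}$. They form a basis of the image of \eqref{eq:Sar} for all $r$ and $t$ if and only if $\gr\Ann M$ is a radical ideal.
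\end{theorem*}

For a parabolic Verma module that is not induced from a character, we find the exact range of $r+t$ in which the first theorem, and Sartori's theorem, remain true (Theorem \ref{thm:nonscalar}). We do not obtain a basis for such modules beyond that range.

Cyclotomic walled Brauer algebras of arbitrary level, and their bases, were studied by Brundan, Comes, Nash and Reynolds \cite{BCNR}; affine walled Brauer algebras were introduced independently in \cite{RSu}. Building on \cite{BK} and \cite[Remark 4.14]{BCNR}, Rui and Song \cite{RS} extended Sartori's isomorphism to all levels for $r+t\le\min q_i$, and proved surjectivity in all ranks, for a family of characters for which $M$ is simple and projective. Surjectivity for general characters comes from the normality of nilpotent orbit closures \cite{KP} by a standard filtration argument (compare \cite{BB}), which we repeat in Section \ref{sec:cyc}. Our contribution is the basis. We know of no earlier diagram basis for $\ell\ge2$ outside the range $r+t\le\min q_i$.

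The proof passes through the leading monomials of the relations among the functions $\xi_j(X^av_i)$, where $X$ is nilpotent, the $v_i$ are vectors and the $\xi_j$ are covectors. For $X=0$ these relations form a determinantal ideal, treated by Sturmfels \cite{Stu}. For $N=2$ they define a component of a jet scheme, whose Gr\"obner basis was found by Ko\v sir and Sethuraman \cite{KS}. A basis of another kind, by products of minors, is known for arc spaces \cite{LS}. For linear independence we use a periodic form of Viennot's shadow lines \cite{Vie}; a related periodic picture underlies \cite{SS}. For spanning we use Knutson's method of Frobenius splitting \cite{Knu} together with Fedder's criterion \cite{Fed}.

\subsubsection*{Structure of the paper}
In Section \ref{sec:cat} we recall the action of the degenerate affine walled Brauer category and compute symbols. In Section \ref{sec:diag} we define admissible monomials and state a basis theorem for their symbols. Section \ref{sec:action} applies it to arbitrary highest weight modules. The main theorem is proved in Section \ref{sec:cyc}, and general parabolic Verma modules are treated in Section \ref{sec:par}. Section \ref{sec:proofs} contains the lemmas that prove the theorem of Section \ref{sec:diag}.

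\section{The degenerate affine walled Brauer category}\label{sec:cat}

In this section we fix notation and pass from diagrams to polynomial functions.

Let $\fg=\gl_N$, $G=GL_N(\C)$ and $U=U(\fg)$, with its usual filtration $U_{\le k}$. We identify $\gr U$ with $\C[\fg]$ by the trace form. Fix $r,t\ge0$ with $d=r+t\ge1$, and two sequences $A,B$, each having $r$ entries $1$ and $t$ entries $-1$. Put
\[
E=\Hom_\C(V^{\otimes A},V^{\otimes B}).
\]
As a $G$-module, $E$ is isomorphic to $\End(V)^{\otimes d}$.

We need two facts from \cite{Sar}. First, the morphisms $A\to B$ of the degenerate affine walled Brauer category are spanned by the regular monomials \cite[Proposition 3.1]{Sar}. A regular monomial is an undecorated diagram multiplied by dots $y_i$ at one prescribed end of each strand. There is exactly one for every undecorated diagram and every choice of a number of dots on each strand.

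Second, for a highest weight module $M$ and suitable parameters $\bomega$, the category acts on the modules $M\otimes V^{\otimes A}$ \cite[Theorem 5.2]{Sar}. Undecorated diagrams act on $V^{\otimes A}$ by permutations and contractions, and
\[
y_i=\sum_{0\le k<i}\Omega_{ki}+\frac N2,\qquad \Omega=\sum_{i,j}E_{ij}\otimes E_{ji},
\]
where $M$ occupies position $0$. Thus a regular monomial $D$ acts through an element $\widetilde D\in(U\otimes E)^G$ that does not depend on $M$.

Number the $d$ sources and the $d$ targets of the strands, in any way, once and for all. Regular monomials then correspond to pairs $(w,a)\in\mathbb S_d\times\Z_{\ge0}^d$ as in the introduction. We view $E$ as the space of multilinear forms in vectors $v_1,\dots,v_d$, one for each source, and covectors $\xi_1,\dots,\xi_d$, one for each target.

\begin{lemma}\label{lem:symbol}
If $D=(w,a)$ has $k$ dots, then $\widetilde D\in U_{\le k}\otimes E$, and its image in $\gr_kU\otimes E$ is, up to sign, the function
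\[
\sigma_D(X)=\prod_{i=1}^d\xi_{w(i)}(X^{a_i}v_i)\qquad(X\in\fg).
\]
\end{lemma}

\begin{proof}
The only summand of $y_i$ of positive degree in $U$ is $\Omega_{0i}$. Its symbol at $X$ is $\sum\operatorname{tr}(XE_{jk})E_{kj}=X$, acting on the $i$th factor, which is $V$ or $V^*$. Symbols are multiplicative.
\end{proof}

Let $\cN\subset\fg$ be the nilpotent cone. For a nonempty closed $G$-stable subset $Z\subseteq\cN$ put $\Cov(Z)=(\C[Z]\otimes E)^G$.

\begin{lemma}\label{lem:FFT}
The restrictions of the $\sigma_D$ span $\Cov(Z)$.
\end{lemma}

\begin{proof}
By the first fundamental theorem \cite{Pro}, the invariants of $X$, the $v_i$ and the $\xi_j$ are generated by the functions $\xi_j(X^av_i)$ and $\operatorname{tr}X^a$ with $a\ge0$ and $a\ge1$ respectively. The traces vanish on $Z$. Since $G$ is reductive, restriction of invariants to $Z$ is onto.
\end{proof}

\section{Admissible diagrams}\label{sec:diag}

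We now single out the diagrams that will form our bases. Recall the word attached to the row \eqref{eq:row}. For example, if $d=3$, $(w(1),w(2),w(3))=(2,3,1)$ and $a=(1,0,2)$, the word is $5\,3\,7\,2\,4\,1$, and $\ds_0,\ds_1,\ds_2,\ds_3$ are $4,2,1,0$.

\begin{definition}\label{def:adm}
A regular monomial $D$ is \emph{$Z$-admissible} if there is $X\in Z$ such that $\ds_k(D)\le\rk X^k$ for all $k\ge0$.
\end{definition}

We will use the following description of orbit closures \cite[\S6.2]{CM}: for $X,X_0\in\cN$,
\begin{equation}\label{eq:closure}
X\in\overline{G\cdot X_0}\iff \rk X^k\le\rk X_0^k\ \text{ for all }k\ge1.
\end{equation}
In particular, $D$ is $\overline{G\cdot X_0}$-admissible if and only if $\ds_k(D)\le\rk X_0^k$ for all $k$.

\begin{lemma}\label{lem:cone}
A regular monomial $D$ is $\cN$-admissible if and only if $\ds_0(D)\le N$.
\end{lemma}

\begin{proof}
If a decreasing subsequence ends in an entry $e>(k+1)d$, it can be extended by the later entry $e-d>kd$. So the sequence $\ds_k(D)$ decreases strictly until it reaches $0$. Hence $\ds_0(D)\le N$ implies $\ds_k(D)\le\max(N-k,0)$, which is the rank of the $k$th power of a regular nilpotent element. The converse is clear.
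\end{proof}

The next theorem is the technical core of the paper. Its proof occupies Section \ref{sec:proofs}.

\begin{theorem}\label{thm:cov}
For every nonempty closed $G$-stable $Z\subseteq\cN$, the functions $\sigma_D$ with $D$ $Z$-admissible form a basis of $\Cov(Z)$.
\end{theorem}

\section{Action on $\gl_N$-representations}\label{sec:action}

In this section we apply Theorem \ref{thm:cov} to an arbitrary highest weight module $M$. Since $M$ has a central character, the zero set of $\gr\Ann M$ is a nonempty closed $G$-stable subset of $\cN$.

\begin{theorem}\label{thm:all}
\begin{enumerate}
\item The elements $\widetilde D$ with $\ds_0(D)\le N$ form a basis of $(U\otimes E)^G$ over the centre of $U$.
\item Let $M$ be a highest weight module and $Z$ the zero set of $\gr\Ann M$. The $Z$-admissible monomials give linearly independent maps $M\otimes V^{\otimes A}\to M\otimes V^{\otimes B}$.
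\item These maps span the image of the degenerate affine walled Brauer category for all $r,t,A,B$ if and only if $\gr\Ann M$ is radical.
\end{enumerate}
\end{theorem}

\begin{proof}
By Kostant's theorem \cite{Kos}, $\C[\fg]$ is free over $\C[\fg]^G$, and the invariants without constant term generate the ideal of $\cN$. So $(\C[\fg]\otimes E)^G$ is a graded free $\C[\fg]^G$-module whose reduction modulo these invariants is $\Cov(\cN)$. By Theorem \ref{thm:cov} and Lemma \ref{lem:cone}, the $\sigma_D$ with $\ds_0(D)\le N$ are a basis of it. Lifting along the filtration gives (1).

Let $I=\Ann M$. An element of $U\otimes E$ acts by zero exactly when it lies in $I\otimes E$. Suppose that a nontrivial combination of $Z$-admissible monomials does so. Its terms with the greatest number of dots give a nontrivial combination of the $\sigma_D$ lying in $\gr I\otimes E$. This combination vanishes on $Z$, contradicting Theorem \ref{thm:cov}. This proves (2).

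By (1) and reductivity, the image in (3) is $(U/I\otimes E)^G$. It has the same dimension as $(\C[\fg]/\gr I\otimes E)^G$. By (2), the $Z$-admissible monomials span it if and only if this dimension is $\dim\Cov(Z)$, that is, if and only if
\[
\big(\sqrt{\gr I}/\gr I\otimes E\big)^G=0.
\]
Every simple $G$-module occurring in $\C[\fg]$ occurs in $E^*\cong\fg^{\otimes d}$ for some $d$. Hence this holds for all $d$ exactly when $\gr I$ is radical.
\end{proof}

\section{Cyclotomic quotients}\label{sec:cyc}

We come to the main theorem. Let $\fp=\fl\oplus\fu$ be the standard parabolic subalgebra with Levi $\fl=\gl_{q_1}\oplus\dots\oplus\gl_{q_\ell}$, where all $q_i\ge1$, and let $P\subseteq G$ be the corresponding subgroup. We write $M^\fp(\mu)$ for the parabolic Verma module induced from the finite dimensional simple $\fl$-module $F(\mu)$ of highest weight $\mu$.

We use the following facts.
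\begin{itemize}
\item The set $Z_\fp=G\cdot\fu$ is the closure of a nilpotent orbit whose Jordan type is the transpose of the partition formed by the $q_i$ \cite[\S7.2]{CM}. On this orbit $\rk X^k$ is the number $n_k$ of the introduction.
\item The map $G\times_P\fu\to Z_\fp$ is proper, and it is birational because centralizers in $GL_N$ are connected. The variety $Z_\fp$ is normal \cite{KP}.
\end{itemize}
We call $D$ \emph{$\fp$-admissible} if it is $Z_\fp$-admissible, that is, if $\ds_k(D)\le n_k$ for all $k$. We call it \emph{cyclotomic of level $\ell$} if each strand has fewer than $\ell$ dots.

\begin{theorem}\label{thm:main}
Let $\chi$ be any character of $\fp$ and $M=M^\fp(\chi)$. For all $r,t,A,B$, the $\fp$-admissible regular monomials form a basis of
\[
\Hom_\fg(M\otimes V^{\otimes A},M\otimes V^{\otimes B}).
\]
Moreover, a regular monomial with $k$ dots acts as a linear combination of $\fp$-admissible ones with at most $k$ dots.
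\end{theorem}

We first state what this gives for cyclotomic monomials. For an $\ell$-tuple $\boldsymbol\lambda$ of partitions of total size $d$, let $f^{\boldsymbol\lambda}$ be the number of its standard tableaux.

\begin{corollary}\label{cor:count}
The number of $\fp$-admissible monomials is
\begin{equation}\label{eq:count}
\dim E^\fl=\sum_{\boldsymbol\lambda}(f^{\boldsymbol\lambda})^2,
\end{equation}
where $\boldsymbol\lambda$ runs over the tuples whose $i$th component has at most $q_i$ rows for each $i$. All of these monomials are cyclotomic of level $\ell$. The set of all cyclotomic monomials of level $\ell$ is a basis in Theorem \ref{thm:main} if and only if $d\le\min q_i$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By adjunction and Frobenius reciprocity, the space of homomorphisms is
\[
H=\Hom_\fp(\C_\chi,M\otimes E)=(M\otimes\C_{-\chi}\otimes E)^\fp.
\]
The $\fp$-module $M\otimes\C_{-\chi}$ is the quotient of $U$, with the adjoint action, by the left ideal generated by the elements $x-\chi(x)$, $x\in\fp$. A regular monomial $D$ corresponds to the image of $\widetilde D$ in this quotient tensored with $E$.

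The filtration induced from $U$ is $\fp$-stable, and the associated graded module is $S(\fg/\fp)=\C[\fu]$. We obtain an embedding
\[
\gr H\hookrightarrow(\C[\fu]\otimes E)^P=(\C[G\times_P\fu]\otimes E)^G=\Cov(Z_\fp),
\]
where the last equality holds by birationality and normality. By Lemma \ref{lem:symbol}, a monomial $D$ with $k$ dots lies in the $k$th step of the filtration of $H$, and its class is sent to $\pm\sigma_D|_{Z_\fp}$.

By Theorem \ref{thm:cov}, the classes of the $\fp$-admissible monomials are sent to a basis of $\Cov(Z_\fp)$. So the embedding is an isomorphism, and the $\fp$-admissible monomials with at most $k$ dots form a basis of the $k$th step of the filtration.
\end{proof}

For the corollary, and for the next section, we need the dimension at generic parameters.

\begin{lemma}\label{lem:generic}
Suppose that $\mu_i-\mu_j\notin\Z$ whenever $i$ and $j$ lie in different blocks, and let $M=M^\fp(\mu)$. Then $\dim\Hom_\fg(M,M\otimes E)=[F(\mu)\otimes E:F(\mu)]$.
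\end{lemma}

\begin{proof}
The module $M\otimes E$ is filtered by modules $M^\fp(\nu)$, one for each constituent $F(\nu)$ of $F(\mu)\otimes E$. Suppose that $\nu+\rho$ is a permutation of $\mu+\rho$. By hypothesis the permutation preserves the blocks, and then $\nu=\mu$ by dominance. So the summand of $M\otimes E$ with the central character of $M$ is filtered by $[F(\mu)\otimes E:F(\mu)]$ copies of $M$. All its vectors of weight $\mu$ are singular, and each defines a homomorphism from $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
The number of $\fp$-admissible monomials does not depend on $\chi$. For generic $\chi$ it is $\dim E^\fl=\dim\End_\fl(V^{\otimes d})$, by Theorem \ref{thm:main} and Lemma \ref{lem:generic}. Classical Schur-Weyl duality for each block gives \eqref{eq:count}.

A strand with at least $\ell$ dots forces $\ds_\ell(D)>0=n_\ell$, so admissible monomials are cyclotomic. There are $\ell^dd!$ cyclotomic monomials, and this is the sum of $(f^{\boldsymbol\lambda})^2$ over all $\ell$-tuples. It equals \eqref{eq:count} if and only if the row conditions exclude no tuple, that is, if and only if $d\le\min q_i$.
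\end{proof}

\begin{remark}
Take $m=n=1$. For $d=2$ the words of the eight cyclotomic monomials are
\[
12,\quad21,\quad231,\quad142,\quad412,\quad3412,\quad321,\quad4321,
\]
and the first six are admissible. For $d=3$ there are $5,9,5,1$ admissible monomials with $0,1,2,3$ dots, out of $48$ cyclotomic ones. In general, by Theorem \ref{thm:cov}, counting admissible monomials by their number of dots gives the Hilbert series of $\Cov(Z_\fp)$.
\end{remark}

\section{Other parabolic Verma modules}\label{sec:par}

We now allow $F(\mu)$ to have dimension greater than one. For $i$ and $i+1$ in the same block put $g_i=\mu_i-\mu_{i+1}\in\Z_{\ge0}$, and let $g$ be the least positive $g_i$. Cut the blocks of $\fp$ at every $i$ with $g_i>0$. This gives a parabolic subalgebra $\fp'\subset\fp$, with Levi $\fl'$ and blocks of sizes $q'_1,\dots,q'_{\ell'}$, of which $\mu$ is a character.

\begin{theorem}\label{thm:nonscalar}
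Let $M=M^\fp(\mu)$ with $\dim F(\mu)>1$. If $d\le g$, the $\fp'$-admissible monomials form a basis of $\Hom_\fg(M\otimes V^{\otimes A},M\otimes V^{\otimes B})$. If $d>g$, they act linearly dependently. In particular, the cyclotomic monomials of level $\ell'$ form a basis if and only if
\[
r+t\le\min(g,q_1',\dots,q'_{\ell'}).
\]
\end{theorem}

\begin{proof}
Let $M'=M^{\fp'}(\mu)$. Then $M=M'/K$, where $K$ is generated by singular vectors of weights $\mu-(g_i+1)(\varepsilon_i-\varepsilon_{i+1})$, for those $i$ with $g_i>0$ \cite[\S9.4]{Hum}. For both $M$ and $M'$, the space of homomorphisms is the space of singular vectors of weight $\mu$ in the tensor product with $E$.

In any weight of $E$, each simple root has coefficient at most $d$. So if $d\le g$, the module $K\otimes E$ has no weight $\ge\mu$. Then $M'\otimes E\to M\otimes E$ is bijective on all weight spaces of weight $\ge\mu$, and hence on singular vectors of weight $\mu$. The first claim now follows from Theorem \ref{thm:main} for $M'$.

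Let $d>g$, and suppose that the $\fp'$-admissible monomials act independently. Add a character $\chi$ of $\fp$ to $\mu$. This does not change $\fp'$. By the PBW theorem all the modules $M^\fp(\mu+\chi)$ have the same underlying space, and the matrix coefficients of the monomials are polynomial in $\chi$. So independence holds on a nonempty Zariski open set of characters, and this set contains one to which Lemma \ref{lem:generic} applies. With Corollary \ref{cor:count} we get
\[
\dim E^{\fl'}\le[F(\mu)\otimes E:F(\mu)].
\]

By \cite{PRV}, the right hand side is the dimension of the space of $e\in E$ of weight zero with $E_{i,i+1}^{g_i+1}e=0$ whenever $i,i+1$ lie in one block of $\fp$. The conditions with $g_i=0$ say that $e\in E^{\fl'}$. Choose $i$ with $g_i=g$ and put $\pi=E_{11}+\dots+E_{ii}$. The element
\[
e=\pi^{\otimes(g+1)}\otimes1^{\otimes(d-g-1)}\in\End(V)^{\otimes d}\cong E
\]
is $\fl'$-invariant. Since $[E_{i,i+1},\pi]=-E_{i,i+1}$, the vector $E_{i,i+1}^{g+1}e$ is a nonzero multiple of $E_{i,i+1}^{\otimes(g+1)}\otimes1^{\otimes(d-g-1)}$. So the space in question is a proper subspace of $E^{\fl'}$, a contradiction.

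The last claim follows from the first two and Corollary \ref{cor:count}.
\end{proof}

\begin{remark}
For large $d$ a basis of regular monomials need not exist at all. By the proof of Theorem \ref{thm:all}, they span the space of homomorphisms for all $d$ exactly when $U$ surjects onto the adjointly finite endomorphisms of $M$. This fails for some parabolic Verma modules, already for $N=3$ \cite{MS}.
\end{remark}

\section{Proofs}\label{sec:proofs}

This section proves Theorem \ref{thm:cov}. The dots $y_i$ no longer appear, and $(x,y)$ denotes a point of the plane.

Let $S$ be the polynomial ring over $\C$ in variables $T_{ij}^a$, with $1\le i,j\le d$ and an upper index $a\ge0$. Let $J(Z)\subset S$ be the ideal of polynomials that vanish under the substitution
\begin{equation}\label{eq:subst}
T_{ij}^a\longmapsto\xi_j(X^av_i)
\end{equation}
for all $X\in Z$ and all $v_i,\xi_j$. The monomial $\sm_D=\prod_iT_{i,w(i)}^{a_i}$ is sent to $\sigma_D$.

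Put $\alpha_i=i/(d+1)$ and $\beta_j=j/(d+1)^2$. The \emph{lifts} of $T_{ij}^a$ are the points
\[
(\alpha_i+u,\ \beta_j+a-u),\qquad u\in\Z.
\]
They form one orbit of the translation $\tau(x,y)=(x+1,y-1)$. We write $T[x,y]$ for the variable with lift $(x,y)$, and call $x+y$ its \emph{height} $h(T[x,y])$. Distinct variables have distinct heights. These definitions also make sense for $a<0$.

For monomials, write $\sm\prec\sm'$ if $\deg\sm<\deg\sm'$, or if the degrees agree and $\sm$ has the larger exponent in the highest variable in which they differ. This total order is compatible with multiplication and with adding a constant to all upper indices. The \emph{leading monomial} of a polynomial is its largest one. We have
\begin{equation}\label{eq:swap}
T[x,y]\,T[x',y']\prec T[x,y']\,T[x',y]\qquad\text{if }x<x',\ y<y',
\end{equation}
because $T[x',y']$ is higher than the other three variables.

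Order the plane componentwise, and call a finite set \emph{decreasing} if its points are pairwise incomparable. A \emph{lift of $\sm$} is a lift of a variable dividing $\sm$. Let $\ds_k(\sm)$ be the greatest size of a decreasing set of lifts of $\sm$ in the region $x>0$, $y>k$. The lift $(\alpha_i+u,\beta_{w(i)}+a_i-u)$ of $\sm_D$ corresponds to the entry $w(i)+(a_i-u)d$ of the word of $D$, so $\ds_k(\sm_D)=\ds_k(D)$. We extend Definition \ref{def:adm} to all monomials.

\subsection*{Linear independence}
Fix a monomial $\sm\ne1$. Let $F(x,y)$ be the greatest size of a decreasing set of lifts of $\sm$ in $(0,x]\times[y,\infty)$. The function $F$ is weakly increasing in $x$ and weakly decreasing in $y$. If $\bb=(x,y)$ is a lift of $\sm$ with $x>0$, then
\begin{equation}\label{eq:NW}
F(x',y')<F(\bb)\qquad\text{whenever }x'<x,\ y'>y,
\end{equation}
since $\bb$ can be added to a decreasing set counted by $F(x',y')$.

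\begin{lemma}\label{lem:monge}
If $\bp=(x,y)\le\bp'=(x',y')$ and $x\ge0$, then
\[
F(\tau\bp')-F(\bp')\le F(\tau\bp)-F(\bp).
\]
\end{lemma}

\begin{proof}
By periodicity there are decreasing sets of lifts
\[
C\subset(-1,x']\times[y',\infty),\qquad C'\subset(0,x]\times[y,\infty)
\]
of sizes $F(\tau\bp')$ and $F(\bp)$. It suffices to find decreasing sets of the same total size in
\[
R_1=(-1,x]\times[y,\infty)\quad\text{and}\quad R_2=(0,x']\times[y',\infty).
\]

Consider the poset $C\cup C'$. It has no three pairwise comparable elements. An element outside $R_1$ lies in $C$ and has first coordinate $>x$. It therefore lies in $R_2$ and is maximal. An element outside $R_2$ either lies in $C$ and has first coordinate $\le0$, or lies in $C'$ and has second coordinate $<y'$. In both cases it is minimal.

Put the non-maximal elements in the first set and the non-minimal elements in the second. Every remaining element is comparable to no other; put it in a set whose region contains it. The elements of $C\cap C'$ are of this last kind and lie in both regions; put them in both sets.
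\end{proof}

\begin{lemma}\label{lem:network}
Let $f\in S$ have leading monomial $\sm$, with $\ds_0(\sm)\le N$. Then there are $X\in\cN$ with $\rk X^k\le\ds_k(\sm)$ for all $k\ge1$, and vectors $v_i$ and covectors $\xi_j$, such that $f$ does not vanish under \eqref{eq:subst}.
\end{lemma}

\begin{proof}
We may assume $\sm\ne1$. We construct a directed graph with inner vertices $1,\dots,\ds_0(\sm)$, initial vertices $i^-$ and terminal vertices $j^+$. For a variable $T_{ij}^a$ dividing $\sm$, let $\bb_u=(\alpha_i+u,\beta_j+a-u)$ for $0\le u\le a$. The \emph{canonical path} of this variable is
\[
i^-\to F(\bb_0)\to F(\bb_1)\to\dots\to F(\bb_a)\to j^+.
\]
Its inner vertices increase strictly, by \eqref{eq:NW}. The edges of the graph are those of the canonical paths.

Attach a parameter $z_e$ to each edge $e$. In terms of the standard basis $\mathbf e_c$ of $V$, put
\[
v_i=\sum_{i^-\to c}z_{i^-\to c}\,\mathbf e_c,\qquad
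X\mathbf e_c=\sum_{c\to c'}z_{c\to c'}\,\mathbf e_{c'},\qquad
\xi_j=\sum_{c\to j^+}z_{c\to j^+}\,\mathbf e_c^*.
\]
Then $X$ is nilpotent, and $\xi_j(X^av_i)$ is the sum, over all paths from $i^-$ to $j^+$ with $a$ inner edges, of the product of the parameters along the path.

\emph{The ranks.} Let $c\to c'$ be an inner edge, with $c=F(\bb)$ and $c'=F(\tau\bb)$. Suppose $c>\ds_k(\sm)$, where $k\ge1$. Take $\bp=(x,k)$ with $x$ so large that $F(\bp)=\ds_k(\sm)$, $F(\tau\bp)=\ds_{k-1}(\sm)$, and $x$ exceeds the first coordinate of $\bb$. Since $F(\bb)>F(\bp)$, we have $\bb\le\bp$. Lemma \ref{lem:monge} then gives $c'>\ds_{k-1}(\sm)$. No inner vertex exceeds $\ds_0(\sm)$, so by iteration $X^k\mathbf e_c=0$ for all $c>\ds_k(\sm)$. Hence $\rk X^k\le\ds_k(\sm)$.

\emph{A potential.} Fix $L\in\mathbb R$. The function $x\mapsto F(x,L-x)$ is weakly increasing, right continuous, zero for $x\le0$, and unbounded. For $c\ge1$ let $x_c>0$ be the least $x$ at which its value is at least $c$, and put $\bp_c=(x_c,L-x_c)$. Define
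\[
\gamma(i^-\to c)=\alpha_i-x_c,\qquad
\gamma(c\to c')=1+x_c-x_{c'},\qquad
\gamma(c\to j^+)=\beta_j-L+x_c.
\]
Along any path from $i^-$ to $j^+$ with $a$ inner edges, these numbers add up to $h(T_{ij}^a)-L$. We claim that on the canonical path of a variable of height $\ge L$ they are all $\ge0$, and on that of a variable of height $\le L$ they are all $\le0$. Let $\bb=(x,y)$ be one of the lifts $\bb_u$, and put $c=F(\bb)$ and $c'=F(\tau\bb)$.

Suppose $x+y\ge L$. Then $F(x,L-x)\ge c$, so $x_c\le x$. If $L-x_c>y$, then $x_c<x$, and \eqref{eq:NW} gives the contradiction $F(\bp_c)<c$. Thus $\bp_c\le\bb$. For $\bb=\bb_0$ and $\bb=\bb_a$ this proves the claim for the first and last edges. Lemma \ref{lem:monge} gives $F(\tau\bp_c)\ge c'$, so $x_{c'}\le x_c+1$. This is the claim for the inner edges.

Suppose $x+y\le L$. By \eqref{eq:NW} we have $x_c\ge x$, and $F(L-y,y)\ge c$ gives $x_c\le L-y$. Thus $\bp_c\ge\bb$, which again settles the first and last edges. Let $\bp=(x',L-x')$ with $x'<x_c$, so that $F(\bp)<c$ and $L-x'>y$. If $x'<x$, then $F(\tau\bp)<c'$ by \eqref{eq:NW}. Otherwise $\bb\le\bp$, and Lemma \ref{lem:monge} gives $F(\tau\bp)\le F(\bp)+c'-c<c'$. As this holds for all $x'<x_c$, we get $x_{c'}\ge x_c+1$. The claim is proved.

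\emph{Triangularity.} Let $\zeta=\prod z_e^{m_e}$ be the product of the parameters along the canonical paths of all factors of $\sm$, counted with multiplicity. It has a positive coefficient in the image of $\sm$. Suppose that it also occurs in the image of a monomial $\sm'$. Then the factors of $\sm'$ are represented by paths that together use each edge $e$ exactly $m_e$ times. In particular $\deg\sm'=\deg\sm$. Write $s_+=\max(s,0)$. Summing over factors with multiplicity, we have for every $L$
\[
\sum_{T\text{ in }\sm'}(h(T)-L)_+\ \le\ \sum_em_e\,\gamma(e)_+\ =\ \sum_{T\text{ in }\sm}(h(T)-L)_+,
\]
where the equality is the claim above. If $\sm'\ne\sm$, take $L$ slightly below the height of the highest variable in which they differ. We find that $\sm$ has the larger exponent in this variable, so $\sm'\succ\sm$.

Therefore no other monomial of $f$ contributes to $\zeta$. The image of $f$ is a nonzero polynomial in the $z_e$, and we choose values at which it does not vanish.
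\end{proof}

\subsection*{Spanning}
We first treat $Z=\cN$. A dense orbit in $\cN$ is that of multiplication by $z$ on $\C[z]/(z^N)$. Vectors are elements $v_i(z)$ of this ring. Covectors are given by elements $\xi_j(z)$, through the coefficient of $z^{N-1}$ in a product. So $J(\cN)$ is generated by the variables with $a\ge N$ together with the kernel of
\begin{equation}\label{eq:psi}
\psi:T_{ij}^a\longmapsto\text{coefficient of $z^{N-1-a}$ in }v_i(z)\xi_j(z)\qquad(0\le a<N).
\end{equation}
The map $\psi$ is defined over $\Z$, and we will reduce it modulo a prime.

Assume $d\ge2$. Put $K=dN$ and consider the $d\times d$ matrix $\mathbf T(z)$ with entries
\[
\mathbf T_{ij}(z)=\sum_{b=0}^{K-1}T_{ij}^{N-1-b}z^b.
\]
It involves auxiliary variables with $a<0$. Let $c_s$ be the coefficient of $z^s$ in $\det\mathbf T(z)$. Let $\Delta_k$ be the minor of $\mathbf T(0)$ on the last $k$ rows and columns.

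\begin{lemma}\label{lem:lead}
Over any field, the polynomials $c_s$ $(0\le s<K)$ and $\Delta_k$ $(2\le k<d)$ have squarefree and pairwise coprime leading monomials.
\end{lemma}

\begin{proof}
To $T_{ij}^{N-1-b}$ attach the integer $i+j-bd$. By \eqref{eq:swap}, the leading monomial of $\Delta_k$ is its antidiagonal, on which this integer is $2d+1-k\ge d+2$.

The terms of $c_s$ are the distinct monomials $\pm\prod_iT_{i,w(i)}^{N-1-b_i}$ with $w\in\mathbb S_d$, $b_i\ge0$ and $\sum b_i=s$. Putting $e_i=w(i)-b_id$, we identify them with the sequences of integers $e_i\le d$ that are pairwise incongruent modulo $d$ and have sum $\binom{d+1}2-sd$.

If $i<i'$ and $e_i<e_{i'}$, exchanging these two entries gives a larger term, by \eqref{eq:swap}. If $e_1-d>e_d$, apply \eqref{eq:swap} to the lifts with first coordinates $\alpha_d$ and $\alpha_1+1$. It shows that replacing $(e_1,e_d)$ by $(e_d+d,e_1-d)$ gives a larger term. So the leading term has $e_1>\dots>e_d>e_1-d$. The $e_i$ are then consecutive, and their sum forces $e_i=d+1-i-s$. Thus the leading monomial of $c_s$ is squarefree, and the integer attached to each of its variables is $d+1-s$.

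All the values $2d+1-k$ and $d+1-s$ are different, so the leading monomials are coprime.
\end{proof}

\begin{lemma}\label{lem:frob}
Let $d\ge2$ and let $p>N$ be prime. Let $\sm$ be a monomial in the variables with $0\le a<N$ such that $\ds_0(\sm)>N$. Then $\sm$ is the leading monomial of an element of the kernel of $\psi$ over $\F_p$.
\end{lemma}

\begin{proof}
Let $S'$ be the polynomial ring over $\F_p$ in the coefficients of $\mathbf T(z)$. Extend $\psi$ to $S'$ by sending the auxiliary variables to new indeterminates. Its kernel $I$ is a prime ideal. It suffices to find an element of $I$ with leading monomial $\sm$, since we can then set the auxiliary variables to zero.

\emph{A power of $\sm$ is a leading monomial.} Choose lifts $(x_u,y_u)$ of $\sm$, for $0\le u\le N$, with $0<x_0<\dots<x_N$ and $y_0>\dots>y_N>0$. Under \eqref{eq:subst}, the determinant $\det(T[x_u,y_{u'}])$ becomes the determinant of the pairings of $N+1$ vectors $X^\bullet v_i$ with $N+1$ covectors $\xi_jX^\bullet$, which is zero. By \eqref{eq:swap} its leading monomial is $\prod_uT[x_u,y_u]$, and this divides $\sm^p$. Setting the variables with $a\ge N$ to zero and multiplying by a monomial, we obtain $\theta\in I$ with leading monomial $\sm^p$.

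\emph{Local equations.} Put $n=d-1$ and $T_*=\mathbf T_{dd}(0)\notin I$. After inverting $T_*$, define $C_{ij}^b$, for $i,j\le n$ and $0\le b<K$, by
\[
C_{ij}(z)=\sum_bC_{ij}^bz^b\equiv\mathbf T_{ij}-\mathbf T_{id}\mathbf T_{dj}/\mathbf T_{dd}\pmod{z^K}.
\]
The $C_{ij}^b$ and the coefficients of the last row and column of $\mathbf T$ form a system of coordinates on $S'[T_*^{-1}]$.

The $C_{ij}^b$ with $b<N$ are killed by $\psi$, because $\mathbf T_{ij}$ is sent to $v_i\xi_j$ modulo $z^N$. The images of the other coordinates are algebraically independent. Indeed, modulo $z^N$ the last row and column can be prescribed freely when $T_*\ne0$, by taking $v_i=\mathbf T_{id}$ and $\xi_j=\mathbf T_{dj}/\mathbf T_{dd}$; the coordinates with $b\ge N$ can then be prescribed by means of the new indeterminates. Hence $I[T_*^{-1}]$ is generated by the $C_{ij}^b$ with $b<N$.

Give such a generator the weight $N-b$, and give all other coordinates weight $0$. The sum of the weights of the generators is $W=n^2\binom{N+1}2$.

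\emph{A splitting.} Let $\mathsf t$ be the product of all variables of $S'$. By Lemma \ref{lem:lead}, there is a monomial multiple $f$ of
\[
\prod_{s=0}^{nN-1}c_s\ \prod_{k=2}^{n}\Delta_k
\]
with leading monomial $\mathsf t$. Since $\det\mathbf T\equiv\mathbf T_{dd}\det C\pmod{z^K}$, every term of $c_s$ has weight at least $nN-s$. Since $\Delta_k$ is $T_*$ times a minor of $C(0)$ of size $k-1$, its terms have weight $(k-1)N$. So every term of $f$ has weight at least
\[
\binom{nN+1}2+N\binom n2=W.
\]
Consequently, in each term of $f^{p-1}$ either some generator has exponent at least $p$, or all generators have exponent $p-1$. It follows that after inverting $T_*$ we have $f^{p-1}I\subseteq I^{[p]}$, the ideal generated by the $p$th powers of elements of $I$.

Let $\Tr:S'\to S'$ be the linear map that sends $\mathsf t^{p-1}\mathsf n^p$ to $\mathsf n$ for each monomial $\mathsf n$, and kills all other monomials. It satisfies $\Tr(g^pg')=g\Tr(g')$, so $\Tr(I^{[p]})\subseteq I$. For large $e$ we have $T_*^{pe}f^{p-1}\theta\in I^{[p]}$, whence $T_*^e\Tr(f^{p-1}\theta)\in I$. As $I$ is prime, $\Tr(f^{p-1}\theta)\in I$.

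Finally, $f^{p-1}\theta$ has leading monomial $\mathsf t^{p-1}\sm^p$, and $\Tr$ is strictly increasing on the monomials it does not kill. So $\Tr(f^{p-1}\theta)$ has leading monomial $\sm$.
\end{proof}

\begin{lemma}\label{lem:span}
For every $N\ge0$, a monomial $\sm\in S$ with $\ds_0(\sm)>N$ is the leading monomial of an element of $J(\cN)$.
\end{lemma}

\begin{proof}
This is clear if $\sm$ contains a variable with $a\ge N$. That is necessarily so if $N=0$ or $d=1$, so assume $N\ge1$ and $d\ge2$.

Fix a degree, and consider only polynomials of that degree in the variables with $0\le a<N$. On them $\psi$ is given by a finite integer matrix, whose rank over $\C$ equals its rank modulo a large prime. Over any field, this rank is the number of monomials that are not leading monomials of the kernel. By Lemma \ref{lem:frob} it is at most the number of monomials with $\ds_0\le N$. By Lemma \ref{lem:network}, none of the latter is a leading monomial of the kernel over $\C$. Hence all the others are.
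\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cov}]
The ideal $J(Z)$ is homogeneous for the degree in each index $i$, the degree in each index $j$, and the sum of the upper indices. The monomials $\sm_D$ with a given number of dots span one homogeneous component $S_0$ of $S$, which is finite dimensional. By Lemma \ref{lem:FFT} it suffices to show that the $Z$-admissible ones form a basis of $S_0/(J(Z)\cap S_0)$.

By Lemma \ref{lem:network} and \eqref{eq:closure}, a $Z$-admissible monomial is not the leading monomial of any element of $J(Z)$. This proves linear independence.

For spanning, suppose first that $Z=\overline{G\cdot X_0}$. Let $\sm$ be a monomial that is not $Z$-admissible, say $\ds_k(\sm)>N'=\rk X_0^k$. Delete from $\sm$ the variables with $a<k$, and lower the remaining upper indices by $k$. The resulting monomial $\sm_0$ has $\ds_0(\sm_0)=\ds_k(\sm)>N'$. By Lemma \ref{lem:span} for $\gl_{N'}$, it is the leading monomial of a polynomial $f$ that vanishes under \eqref{eq:subst} for every nilpotent operator on a space of dimension $N'$.

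Let $f^+$ be obtained from $f$ by raising all upper indices by $k$. For $X\in G\cdot X_0$, the value of $f^+$ is the value of $f$ on the space $\operatorname{im}X^k$, with the restrictions of $X$ and the $\xi_j$ and the vectors $X^kv_i$. Hence $f^+\in J(Z)$, and its leading monomial divides $\sm$. So every monomial that is not $Z$-admissible is a leading monomial of $J(Z)$, and the $Z$-admissible ones span.

A general $Z$ is a finite union of orbit closures. By induction we may assume that $Z=Z_1\cup Z_2$ and that the theorem holds for $Z_1$ and $Z_2$. Let $J_i=J(Z_i)\cap S_0$, and let $\mathcal A_i$ be the set of $Z_i$-admissible monomials in $S_0$. For $\sm\in\mathcal A_1\cap\mathcal A_2$, a matrix $X$ as in Lemma \ref{lem:network} lies in $Z_1\cap Z_2$ by \eqref{eq:closure}. So $\sm$ is not a leading monomial of $J_1+J_2$. Therefore
\begin{align*}
\dim S_0/(J_1\cap J_2)&=\dim S_0/J_1+\dim S_0/J_2-\dim S_0/(J_1+J_2)\\
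&\le|\mathcal A_1|+|\mathcal A_2|-|\mathcal A_1\cap\mathcal A_2|=|\mathcal A_1\cup\mathcal A_2|.
\end{align*}
The set $\mathcal A_1\cup\mathcal A_2$ consists of the $Z$-admissible monomials in $S_0$. They are independent, so they form a basis.
\end{proof}

\end{document}
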